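\documentclass[11pt]{article}
\usepackage[a4paper, nohead, scale={0.7,0.7}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,vlined]{algorithm2e}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Computing the simple permutations of any finitely based class
is polynomial in the size of the output}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the occurrences of an arbitrary pattern in a permutation
$\sigma$ can be counted in time polynomial in the length of $\sigma$ and in
the number of distinct simple patterns of $\sigma$. We deduce an algorithm
which, given any finite basis $B$, lists the simple permutations of $Av(B)$ in
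time polynomial in the size of $B$ and in the number of permutations listed.
This answers a question of Bassino, Bouvel, Pierrot and Rossin \cite{BBPR10},
previously settled for wreath-closed classes \cite{PR12}. The proof rests on
an inequality which bounds the product of the sizes of the gaps left by a
simple subset of a simple permutation.
\end{abstract}

\section{Introduction}

Every permutation is obtained by repeated substitution from simple
permutations, direct sums and skew sums. Albert and Atkinson \cite{AA05}
turned this fact into a general method of enumeration: a class with finitely
many simple permutations has an algebraic generating function. To apply the
method to a class $Av(B)$ given by its basis, three steps are needed. One must
decide whether the simple permutations of the class are finitely many, then
find them, and finally derive a system of equations. Algorithms for the first
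step are given in \cite{BRV08,BBPR10,BBPR15}, and for the third in
\cite{AA05,BHV08,BBPPR17}. This article is about the second step.

Bassino, Bouvel, Pierrot and Rossin \cite{BBPR10} asked whether the set of
simple permutations of a class can be computed in polynomial time. Since this
set can be very large, the running time has to be measured against the output
as well as the input. By a theorem of Schmerl and Trotter \cite{ST93}, the
simple permutations of a class can be generated length by length \cite{BHV08},
and the difficulty is to test whether a candidate belongs to the class. Pattern
containment is indeed NP-complete \cite{BBL98}. Pierrot and Rossin \cite{PR12}
showed that the test can be avoided when $Av(B)$ is wreath-closed, obtained a
polynomial algorithm in this case, and asked for an efficient algorithm in
general. For other classes, the test of Guillemot and Marx \cite{GM14}, as
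improved by Fox \cite{Fox13}, costs a factor $2^{\OO(p^2)}$, where $p$ is the
maximal length of an element of $B$. The recent work \cite{BE26} on listing the
members of a class treats $B$ as a constant.

We give a polynomial algorithm for all finitely based classes, the basis being
part of the input (Theorem~\ref{thm:list}). It follows from a general result on
pattern matching (Theorem~\ref{thm:count}): if $\sigma$ has length $n$ and
contains $N$ distinct simple patterns, then the occurrences in $\sigma$ of any
pattern can be counted in time $(n+N)^{\OO(1)}$. The exponent is an absolute
constant, and the pattern may be long and need not be simple. Earlier
algorithms based on substitution \cite{BBL98,AAAH01,BR06} have an exponent that
grows with the length of the longest simple pattern involved. Those based on
tree decompositions \cite{AR08,BKM21} have an exponent that grows with the
tree-width. We prove along the way that a simple permutation with $N$ simple
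patterns has path-width $\OO(1+\log N)$. On its own this would only give a
running time $n^{\OO(1+\log N)}$. The polynomial bound comes from a finer
inequality (Theorem~\ref{thm:product}), which limits the number of ways in which
a bag of the decomposition can be placed in $\sigma$.

Section~\ref{sec:background} contains the definitions and the classical results
that we use. Section~\ref{sec:product} proves the inequality.
Section~\ref{sec:algo} derives the two algorithms, and shows that the
enumeration of the class remains hard even when its simple permutations are
known.

\section{Background}\label{sec:background}

\subsection{Definitions}

We identify a permutation $\sigma$ with the set of points $(i,\sigma_i)$. The
coordinates of a point are its \emph{position} and its \emph{value}. An
\emph{isomorphism} between two sets of points is a bijection that preserves the
order of positions and the order of values. An \emph{occurrence} of $\beta$ in
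$\sigma$ is a subset of $\sigma$ isomorphic to $\beta$. If there is one, $\beta$
is a \emph{pattern} of $\sigma$. For a finite set $B$ of permutations, $Av(B)$
is the class of permutations that have no pattern in $B$, and
$\|B\|=\sum_{\beta\in B}|\beta|$.

Let $Y$ be a subset of a permutation. Two points are \emph{adjacent in position}
in $Y$ if no point of $Y$ has its position between theirs. Adjacency in value is
defined likewise. The \emph{incidence graph} $G(Y)$ of \cite{AR08,BKM21} has
vertex set $Y$, and joins the points that are adjacent in position or in value.
Its degrees are at most $4$.

A point $z\notin X$ \emph{separates} a set $X$ if it lies between two points of
$X$ in position or in value. A \emph{block} of $Y$ is a non-empty subset $X$
that no point of $Y\setminus X$ separates. If $X$ is a block of $Y$ and
$Y'\subseteq Y$, then $X\cap Y'$ is empty or is a block of $Y'$. The set $Y$ is
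\emph{simple} if $|Y|\geq4$ and its only blocks are $Y$ and the singletons. We
write $N(\sigma)$ for the number of simple permutations that are patterns of
$\sigma$. Thus $N(\sigma)$ counts simple subsets \emph{up to isomorphism}. The
number of simple subsets can be exponentially larger, as it is for
$2\,4\,6\cdots(2m)\,1\,3\,5\cdots(2m-1)$.

The \emph{substitution} $\pi[\gamma_p:p\in\pi]$ is obtained by replacing each
point $p$ of $\pi$ by a block isomorphic to $\gamma_p$. All the constants in
this article, including those implied by $\OO$, are absolute.

\subsection{Some known results}

\begin{theo}[\cite{AA05}]\label{thm:subst}
Every permutation of length at least $2$ is a substitution
$\pi[\gamma_p:p\in\pi]$ in which $\pi$ is $12$, $21$ or simple. When $\pi$ is
simple, every block other than the whole permutation is contained in one of the
substituted blocks.
\end{theo}

Applying this theorem recursively gives a \emph{decomposition tree}, which can
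be computed in polynomial time. Its nodes are blocks, and each internal node is
labelled by $12$, $21$ or a simple permutation.

The next result is due to Ehrenfeucht and Rozenberg \cite{ER90} and to Schmerl
and Trotter \cite[Theorems 2.1 and 2.2]{ST93}. See also \cite{PR12} for the case
of permutations.

\begin{theo}\label{thm:chain}
Every simple set has a simple subset of size $4$. If $A\subseteq Y$ are both
simple, there is a chain of simple sets from $A$ to $Y$ in which each step adds
one or two points.
\end{theo}

In particular $|\sigma|\leq2N(\sigma)+2$ when $\sigma$ is simple. We also use
the theorem of Erd\H{o}s and Szekeres: a sequence of $r$ distinct numbers has a
monotone subsequence of length at least $\sqrt r$.

\section{Simple subsets and simple patterns}\label{sec:product}

Let $A$ be a simple subset of a simple permutation $\sigma$. We want to show
that if $A$ leaves many gaps in $\sigma$, or several large gaps, then $\sigma$
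has many simple patterns. As it stands this is false: the gaps of a long
alternation can be filled in many ways that all give the same pattern. We first
deal with this obstruction, and then prove that it is the only one.

\subsection{Ladders}

\begin{defi}
A \emph{horizontal ladder} of $Y$ is a sequence $p_1,\ldots,p_\ell$ of points
that are consecutive in value in $Y$, listed upwards, such that $p_i$ and
$p_{i+2}$ are adjacent in position in $Y$ for all $i\leq\ell-2$. \emph{Vertical
ladders} are defined by exchanging positions and values. The set $Y$ is
\emph{reduced} if it has no ladder of $12$ points.
\end{defi}

In a horizontal ladder, the points of odd index form a monotone sequence in
consecutive positions, and so do the points of even index. To \emph{shorten} a
maximal ladder of length $\ell\geq12$ is to delete its \emph{middle}
$p_6,\ldots,p_t$, where $t$ is the odd element of $\{\ell-6,\ell-5\}$. What
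remains is a ladder of $10$ or $11$ points.

\begin{lem}\label{lem:shorten}
Let $Y$ be simple. Shortening a maximal ladder leaves a simple set, in which the
shortened ladder is maximal and the other maximal ladders of at least $4$ points
are the same as in $Y$. Hence shortening all the maximal ladders of length at
least $12$ gives a reduced simple set, denoted by $Y^\circ$.
\end{lem}

\begin{proof}
We may assume that the ladder is horizontal. For simplicity of the resulting
set, it is enough to delete two consecutive points from a ladder of length at
least $12$. Let $Y'$ be the set obtained, and $q_1,\ldots,q_m$ the remaining
ladder, with $m\geq10$. For every $j$ with $2\leq j\leq m-2$, we recover a set
isomorphic to $Y$ by inserting two points with values between $q_j$ and
$q_{j+1}$. The lower one has its position between $q_{j-1}$ and $q_{j+1}$, and
the upper one between $q_j$ and $q_{j+2}$.

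A block $X$ of $Y'$ meets the ladder in consecutive points. As $m\geq10$, we can
choose $j$ so that $q_{j-1},\ldots,q_{j+2}$ are all outside $X$ or all inside
$X$. In the first case $X$ is still a block after the insertion, so it is a
singleton. In the second case $X$ together with the two new points is a block,
so $X=Y'$. Thus $Y'$ is simple.

Call the point $p_i$ of a maximal horizontal ladder $P=(p_1,\ldots,p_\ell)$
\emph{deep} if $5\leq i\leq\ell-4$. We claim that a ladder $Q$ of at least $4$
points which contains a deep point $p_i$ is contained in $P$. If $Q$ is
horizontal, it shares two points with $P$, so $P\cup Q$ is a ladder and
$Q\subseteq P$. If $Q$ were vertical, $p_i$ would be adjacent in value to a point
two positions away. But the points two positions away from $p_i$ are $p_{i-4}$
and $p_{i+4}$. This proves the claim.

The deleted points are deep. The new adjacent pairs are $\{p_5,p_{t+1}\}$,
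$\{p_4,p_{t+1}\}$ and $\{p_5,p_{t+2}\}$. They do not allow the shortened ladder
to be extended, and each of them contains one of its deep points. By the claim,
no other maximal ladder of at least $4$ points is created or changed.
\end{proof}

\subsection{Strips and zones}

Let $A$ be a simple subset of $\sigma$. The vertical lines through the points of
$A$ cut the plane into open \emph{columns}, and the horizontal lines cut it into
open \emph{rows}. Rows and columns are called \emph{strips}. The four strips
bounded by a single line are \emph{outer}. We write $n_g$ for the number of
points of $\sigma$ in the strip $g$, and
$$\Phi(A)=\prod_{g}(n_g+1),$$
where the product is over all strips.

A \emph{cell} is the intersection of a row and a column. It is \emph{extreme} if
both are outer. Since $A$ is simple, a cell has at most one point of $A$ as a
corner, and an extreme cell has none. A cell is \emph{free} if it is not extreme
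and has no point of $A$ as a corner. There are two kinds of \emph{zones}:
\begin{itemize}
\item for $a\in A$, the set $Z_a$ formed by its \emph{centre} $a$ and the points
of $\sigma$ in the four cells with corner $a$;
\item the set of points of $\sigma$ in a non-empty free cell.
\end{itemize}
The zone $Z_a$ \emph{uses} the four strips bounded by $a$, and a zone of the
second kind uses its row and its column. Zones are pairwise disjoint, and no
point of $A$ separates a zone. They refine the partition used in \cite{ER90} to
prove Theorem~\ref{thm:chain}.

\begin{lem}\label{lem:zones}
Let $K,K_1,\ldots,K_t$ be subsets of $\sigma\setminus A$ that avoid the extreme
cells.
\begin{itemize}
\item[a.] If no zone contains a block of $A\cup K$ with at least two points, then
$A\cup K$ is simple.
\item[b.] If every $A\cup K_i$ is simple and no zone meets two of the $K_i$, then
$A\cup K_1\cup\cdots\cup K_t$ is simple.
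\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be a block of $A\cup K$. If $|X\cap A|\geq2$ then $A\subseteq X$, and
$X=A\cup K$ because every point of $K$ separates $A$. If $X\cap A=\{a\}$ then
$X\subseteq Z_a$. If $X\cap A=\varnothing$ then $X$ lies in a single cell. This
proves a. In b., a block of the union that lies in a zone is a proper block of
some $A\cup K_i$, hence a singleton, and a.\ applies.
\end{proof}

\subsection{The product inequality}

In this subsection $\sigma$ is a simple permutation of length $n$, and \emph{$A$
maximizes $\Phi$ among the reduced simple subsets of $\sigma$}. We first show
that the points outside $A$ interact only locally. We then build a family of
extensions of $A$ near each non-empty strip. Finally we show that the choices
made at distant strips can be read from the resulting pattern.

\begin{lem}\label{lem:sparse}
Every strip contains at most $20$ non-empty cells.
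\end{lem}

\begin{proof}
By symmetry, consider a column $g$. At most $4$ of its cells are not free. If $z$
lies in a free cell of $g$, then $A\cup\{z\}$ is simple by
Lemma~\ref{lem:zones}. If it is not reduced, $z$ belongs to a ladder of $12$
points. When this ladder is horizontal, exactly one point of $A$ lies in value
between $z$ and one of the points bounding $g$. This leaves at most $4$ cells for
$z$. When it is vertical, $z$ is adjacent in value to the second point of $A$ to
the left or to the right of $g$, which again leaves at most $4$ cells.

Suppose that $g$ has $21$ non-empty cells. Then it contains $9$ points $z$ for
which $A\cup\{z\}$ is simple and reduced, and we add to $A$ the one with median
position. When a strip is split into two strips with $x-1$ and $y-1$ points, its
factor $x+y$ in $\Phi$ is replaced by $xy$, and $xy/(x+y)\geq\min(x,y)/2$. This
ratio is at least $5/2$ for $g$, and at least $1/2$ for the row of $z$. So $\Phi$
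increases, a contradiction.
\end{proof}

Let $\Gamma$ be the graph on the strips in which two strips are adjacent if some
point of $A$ bounds both, or if their intersection is a non-empty cell. Its
degrees are at most $26$. From now on, distances between strips are taken in
$\Gamma$. The strips used by a zone are pairwise adjacent. A strip is
\emph{remote} if it is at distance more than $20$ from the outer strips.

\begin{defi}\label{def:family}
A \emph{family at} a remote strip $g$ is a collection $\K$ of subsets $K$ of
$\sigma\setminus A$ such that each $A\cup K$ is simple, and each point of $K$
lies in a zone which uses only strips at distance at most $2$ from $g$. Up to a
symmetry of the square, $\K$ must have one of the following forms.
\begin{itemize}
\item[(P)] $\K=\{\varnothing,\{z\}\}$, where $z$ lies in a free cell.
\item[(R)] $\K=\{\varnothing,\{z,z'\}\}$, where $z\in Z_a$, $z'\in Z_b$, the
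points $a$ and $b$ are adjacent in value in $A$, and $a,z',z,b$ have increasing
values.
\item[(L)] There are two cells in the same row such that each $K\in\K$ consists
of a monotone sequence in each cell, the two sequences alternating in value. The
sizes of the members of $\K$ are distinct positive multiples of $12$.
\item[(B)] There are a zone $W$ and a point $z$, in a row used by $W$ and to the
left of the columns used by $W$, such that $z\in K\subseteq W\cup\{z\}$ for each
$K\in\K$. The sizes of any two members of $\K$ differ by at least $2$.
\end{itemize}
The \emph{type} of the family consists of its form and the symmetry applied.
\end{defi}

\begin{lem}\label{lem:families}
There is a constant $c>0$ such that every remote non-empty strip $g$ has a family
$\K_g$ with $|\K_g|\geq(n_g+1)^c$.
\end{lem}

\begin{proof}
Take a cell of $g$ with as many points as possible, let $W$ be the zone
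containing these points, and put $m=|W|$. By Lemma~\ref{lem:sparse},
$m\geq n_g/20$. A point that separates $W$ lies in a strip used by $W$. It
therefore belongs to another zone, which uses only strips at distance at most $2$
from $g$. It separates $W$ along only one axis, as otherwise it would belong to
$W$. We shall use only such points and points of $W$. It is enough to find a
family of size $2$ in all cases, and a family of size $\Omega(m^{1/8})$ when $m$
is large.

\medskip\noindent\emph{A family of size $2$.}
If $W$ lies in a free cell, any of its points gives form (P). Otherwise $W=Z_a$
and $m\geq2$. As $\sigma$ is simple, some point $z'$ separates $W$, and hence
separates $\{a,z\}$ for some $z\in W$. If $z'$ lies in a free cell it gives form
(P). If not, $z'\in Z_b$ with $b\neq a$. Assume by symmetry that $a,z',z$ have
increasing values. Then $z$ and $z'$ lie in the row just above $a$, so $b$ bounds
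this row from above. As $z'$ separates $\{a,z\}$ and $z$ separates $\{z',b\}$,
Lemma~\ref{lem:zones} shows that $A\cup\{z,z'\}$ is simple. We have form (R).

\medskip
Now let $m$ be large. Call two points that separate $W$ \emph{equivalent} if they
split $W$ into the same two parts along the same axis. Let $s\geq1$ be the number
of equivalence classes.

\medskip\noindent\emph{The case $s\geq\sqrt m$.}
By symmetry, at least $s/2$ classes separate $W$ in value. Their points lie in at
most two rows, so in at most $40$ cells. Hence one cell $U$, in a row $h$,
contains pairwise inequivalent points $u_1,\ldots,u_r$ of increasing values, with
$r\geq s/80$. For $i<r$ choose $w_i\in W$ with value between $u_i$ and $u_{i+1}$.
These points lie in $h$, so at least half of them lie in one cell $V$. Keep the
corresponding pairs $(u_i,w_i)$, and apply the theorem of Erd\H{o}s and Szekeres
first to the $u_i$ and then to the $w_i$. We obtain a sequence of
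$\Omega(m^{1/8})$ points of increasing values which alternate between $U$ and
$V$, and are monotone in each cell.

Let $a^-$ and $a^+$ be the points of $A$ bounding $h$ from below and from above.
The cells $U$ and $V$ belong to different zones, so we can name them $U_1,U_2$ in
such a way that $U_1$ is not a cell of $Z_{a^-}$ and $U_2$ is not a cell of
$Z_{a^+}$. Dropping the first point if necessary, assume that the sequence starts
in $U_1$. Let $K$ be a non-empty initial segment of even length, so that it ends
in $U_2$. Any two points of $A\cup K$ in the same zone are separated by a point
of $K$ from another zone. For two points of $K$ this follows from alternation.
For a centre and a point of $K$, use the lowest or the highest point of $K$. So
$A\cup K$ is simple by Lemma~\ref{lem:zones}. The segments of lengths
$12,24,\ldots$ give form (L).

\medskip\noindent\emph{The case $s<\sqrt m$.}
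Choose one point $z$ in each class. For each such $z$, partition $W$ into the
least possible number $r(z)$ of blocks of $W$ that $z$ does not separate. Each
part occupies consecutive positions in $W$, so the common refinement of these
partitions has at most $1+\sum_z(r(z)-1)$ parts. Its parts are blocks of $W$ that
no point outside $W$ separates. They are thus proper blocks of $\sigma$, that is,
singletons. Hence some $z$ has $r(z)\geq m/s>\sqrt m$. By symmetry, $z$ separates
$W$ in value and lies to its left.

Let $T$ contain one point from each part of the partition associated with $z$,
including the centre of $W$ if there is one. Every block of $T$ with at least two
points is separated by $z$. Indeed, the corresponding parts could otherwise be
merged, contrary to the minimality of $r(z)$. Moreover, if $z\in Z_b$, then $z$
separates $T$ and $b$ does not, so a point of $T$ separates $\{z,b\}$. By
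Lemma~\ref{lem:zones}, $A\cup T\cup\{z\}$ is simple.

Let $T_0\subseteq T$ consist of a point below $z$ and a point above $z$, again
including the centre of $W$ if there is one. The set $A\cup T_0\cup\{z\}$ is
simple for the same reasons. Join it to $A\cup T\cup\{z\}$ by a chain as in
Theorem~\ref{thm:chain}, keep every second set, and remove $A$ from each. This
gives a family of form (B) with at least $(|T|-2)/4$ members.
\end{proof}

\begin{lem}\label{lem:distinct}
Let $\G$ be a set of remote strips at pairwise distances more than $20$, and let
$\K_g$, for $g\in\G$, be families of the same type. Then
$\prod_{g\in\G}|\K_g|\leq2N(\sigma)^2$.
\end{lem}

\begin{proof}
After applying a symmetry to $\sigma$, the families are exactly as in
Definition~\ref{def:family}. For every choice of sets $K_g\in\K_g$, the set
$Y=A\cup\bigcup_gK_g$ is simple by Lemma~\ref{lem:zones} b. We repeatedly use the
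following consequence of the distance condition:
\begin{center}
$(*)$\quad a strip at distance at most $18$ from $g$ contains no point of
$K_{g'}$ with $g'\neq g$.
\end{center}
For the forms (B), (L) and (R) we prove that different choices give different
patterns. Suppose on the contrary that two different choices $(K_g)$ and $(K'_g)$
give sets $Y$ and $Y'$ with an isomorphism $f:Y\to Y'$.

\medskip\noindent\emph{Form (B).}
Among the $g$ with $K_g\neq K'_g$, take the one whose zone $W$ is leftmost, and
let $z$ be the distinguished point of its family. The distinguished points of all
the families belong to both $Y$ and $Y'$. So $Y$ and $Y'$ have the same points to
the left of the columns used by $W$, and $f$ fixes these points. In particular
$f(z)=z$.

Put $T=Y\cap W$ and $T'=Y'\cap W$, and assume that $|T'|\geq|T|+2$. By $(*)$,
both sets occupy consecutive positions, in $Y$ and in $Y'$ respectively, starting
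at the same rank. Hence $X=f^{-1}(T')$ consists of $T$ followed by at least two
more points of $Y$. By $(*)$, the first two of these belong to $A$. No point of
$Y'$ other than $z$ separates $T'$, so no point of $Y$ other than $z$ separates
$X$. It follows that $X\cap A$ is a block of $A$ with at least two points. It
misses the points of $A$ to the left of $W$, which exist as $g$ is remote. This
contradicts the simplicity of $A$.

\medskip
For the forms (L) and (R), all the members of a family lie in one row. Among the
$g$ with $K_g\neq K'_g$, take the one whose row $h$ is lowest, and let $a\in A$
bound $h$ from below. The sets $Y$ and $Y'$ agree below $h$, so $f(a)=a$. By
$(*)$, in both sets the first $12$ points above $h$ belong to $A$.

\medskip\noindent\emph{Form (L).}
Let $\lambda$ be the length of the longest horizontal ladder of $Y$ that starts
at the point just above $a$. By $(*)$, $K_g$ is such a ladder. A ladder of $Y$
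whose points belong to $A$ is a ladder of $A$, and $A$ is reduced. Therefore
$|K_g|\leq\lambda<|K_g|+12$. Since $f$ is an isomorphism, the same inequalities
hold for $K'_g$. This is impossible, as $|K_g|$ and $|K'_g|$ are distinct
multiples of $12$.

\medskip\noindent\emph{Form (R).}
Assume that $K_g=\varnothing$ and $K'_g=\{z,z'\}$. Let
$p_1=a,p_2=b,p_3,\ldots,p_\lambda$ be the longest horizontal ladder of $Y$ that
starts at $a$. As $A$ is reduced, $\lambda<12$ and these points belong to $A$. By
$(*)$, the sequence $a,z',z,b$ is a ladder of $Y'$. So $\lambda\geq4$, and $f$
maps $p_1,p_2,p_3,p_4$ to $a,z',z,b$.

Consequently $z$ and $p_3$ are on the same side of $a$, and $z$ lies in the
column between $a$ and $p_3$. Similarly $z'$ and $p_4$ are on opposite sides of
$b$, and $z'$ lies in a column bounded by $b$. Thus $z'$ is in none of the
columns between $p_i$ and $p_{i+2}$. Together with $(*)$, this shows that
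$a,z',z,b,p_3,\ldots,p_\lambda$ is a ladder of $Y'$. Its image under $f^{-1}$
starts at $a$ and has length $\lambda+2$, a contradiction.

\medskip\noindent\emph{Form (P).}
Let $z_1,\ldots,z_t$ be the points of the families, from left to right. We must
show that $N(\sigma)\geq2^{(t-1)/2}$. For $i<t$, the distance condition allows us
to choose two points $e_i,e'_i$ that are adjacent in position in $A$ and lie
between $z_i$ and $z_{i+1}$. Since $A$ is simple, some point of $A$ separates
them in value. Reflecting $\sigma$ if necessary, we may assume that there is such
a point to their left for all $i$ in a set $I$ of at least $(t-1)/2$ indices.

We claim that the simple sets $Y_J=A\cup\{z_i:i\in J\}$, for $J\subseteq I$, are
pairwise non-isomorphic. Suppose that $f:Y_J\to Y_{J'}$ is an isomorphism, and
that the least index $i$ on which $J$ and $J'$ differ belongs to $J'$. Then $f$
fixes the set $P$ of points of $Y_J$ to the left of $z_i$. Put $q_0=z_i$, and let
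$q_1,\ldots,q_r$ be the points of $A$ that follow it, up to and including $e_i$
and $e'_i$. We have $f(q_j)=q_{j-1}$ for $1\leq j\leq r$. It follows that
$q_0,\ldots,q_r$ is monotone, and that each point of $P$ is either above all the
$q_j$ or below all of them. So no point of $A$ to the left of $e_i$ and $e'_i$
separates them, contrary to $i\in I$.
\end{proof}

\begin{theo}\label{thm:product}
There is an integer $C$ such that, for every simple permutation $\sigma$ and
every reduced simple subset $A$ of $\sigma$,
$$\Phi(A)\leq\big(|\sigma|\,N(\sigma)\big)^C.$$
\end{theo}

\begin{proof}
We may assume that $A$ maximizes $\Phi$. Since $\Gamma$ has bounded degree, only
$\OO(1)$ strips are not remote, and they contribute a factor $n^{\OO(1)}$ to
$\Phi(A)$. Empty strips contribute $1$. Give each remaining strip a family $\K_g$
from Lemma~\ref{lem:families}. By greedy colouring, these strips can be divided
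into $\OO(1)$ sets $\G$ that satisfy the hypotheses of Lemma~\ref{lem:distinct}.
For each of them,
$$\prod_{g\in\G}(n_g+1)\leq\prod_{g\in\G}|\K_g|^{1/c}
\leq\big(2N(\sigma)^2\big)^{1/c}.$$
Multiplying these bounds gives the result.
\end{proof}

\section{From the product inequality to polynomial algorithms}\label{sec:algo}

Recall that a \emph{tree decomposition} of a graph is a tree whose nodes carry
sets of vertices, called \emph{bags}, such that every edge lies in a bag and the
bags containing any given vertex form a non-empty subtree. It is a \emph{path
decomposition} if the tree is a path. We use Theorem~\ref{thm:product} twice.
Applied to the pattern, it gives a decomposition with small bags. Applied to the
permutation in which we search, it bounds the number of placements of each bag.

\begin{lem}\label{lem:width}
For a simple permutation $\pi$, one can compute in polynomial time a path
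decomposition of $G(\pi)$ with bags of size $\OO(1+\log N(\pi))$.
\end{lem}

\begin{proof}
Put $A_0=\pi$ and $A_1=\pi^\circ$. As long as $|A_j|>4$, delete one or two points
of $A_j$ so as to leave a simple set $Y$, which is possible by
Theorem~\ref{thm:chain}, and put $A_{j+1}=Y^\circ$. When $|A_j|=4$, put
$A_{j+1}=\varnothing$ and stop. The sets $D_j=A_j\setminus A_{j+1}$ partition
$\pi$.

Let $\partial_j$ be the set of ends of the edges of $G(\pi)$ that have exactly
one end in $A_j$. It is empty if $A_j$ is $\pi$ or $\varnothing$. Otherwise $A_j$
is a reduced simple subset of $\pi$. Each of its non-empty strips accounts for at
most two such edges, and contributes a factor at least $2$ to $\Phi(A_j)$. By
Theorem~\ref{thm:product} and the bound $|\pi|\leq2N(\pi)+2$,
$$|\partial_j|\leq4\log_2\Phi(A_j)=\OO(1+\log N(\pi)).$$

Apart from at most two points, $D_j$ consists of the middles of ladders of some
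set $Y\subseteq\pi$. Two points of $Y$ that are adjacent in $\pi$ are adjacent in
$Y$, and the neighbours in $G(Y)$ of a point $p_i$ of a middle are $p_{i\pm1}$
and $p_{i\pm2}$. So the subgraph of $G(\pi)$ induced by $D_j$ has a path
decomposition with bags of size at most $5$. Add $\partial_j\cup\partial_{j+1}$
to all its bags, and concatenate these decompositions in the order of $j$.

An edge between $D_i$ and $D_j$ with $i<j$ has both ends in $\partial_{i+1}$, so
every edge lies in a bag. Given a vertex $v$, let $i_1$ and $i_2$ be the least
and the greatest $i$ such that $D_i$ contains $v$ or one of its neighbours. Then
$v\in\partial_i$ exactly when $i_1<i\leq i_2$. Hence the bags containing $v$ are
consecutive.
\end{proof}

\begin{lem}\label{lem:bags}
For a simple permutation $\pi$, one can compute in polynomial time a tree
decomposition of $G(\pi)$ in which each bag consists of $\OO(1+\log N(\pi))$
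points of $\pi^\circ$ and at most three other points.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:width} to $\pi^\circ$, and add to each bag the neighbours in
$G(\pi^\circ)$ of its elements. This is still a path decomposition of
$G(\pi^\circ)$, and it covers all the edges of $G(\pi)$ with both ends in
$\pi^\circ$. Consider a ladder whose middle $p_6,\ldots,p_t$ was deleted. The set
$J=\{p_4,p_5,p_{t+1},p_{t+2}\}$ consists of $p_5$ and three of its neighbours in
$G(\pi^\circ)$, so it lies in a bag. Attach to this bag the path of bags
$J\cup\{p_i,p_{i+1},p_{i+2}\}$, for $4\leq i\leq t$. Doing so for every shortened
ladder gives the required decomposition.
\end{proof}

The next lemma is the main step of the counting algorithm. A \emph{rectangle} of
a permutation $\tau$ is a product of two intervals of $\{1,\ldots,|\tau|\}$. It
is \emph{tight} if it is the bounding box of a non-empty subset of $\tau$. A
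family $(H_p)_{p\in\pi}$ of rectangles is \emph{arranged as} $\pi$ if $H_p$ lies
strictly to the left of $H_q$ whenever $p$ is to the left of $q$, and strictly
below $H_q$ whenever $p$ is below $q$.

\begin{lem}\label{lem:sum}
Let $\tau$ be a simple permutation and $\pi$ a simple pattern of $\tau$. Suppose
that we are given an integer $M\geq|\tau|N(\tau)$, and an integer weight $w_p(H)$
of at most $M$ bits for each $p\in\pi$ and each tight rectangle $H$ of $\tau$.
Then the sum of $\prod_pw_p(H_p)$ over all the families of tight rectangles
arranged as $\pi$ can be computed in time $M^{\OO(1)}$.
\end{lem}

\begin{proof}
Take the decomposition of Lemma~\ref{lem:bags}. For each bag we construct a list
of $M^{\OO(1)}$ assignments of tight rectangles to its points, which contains the
restriction of every family $(H_p)$ in the sum.

Consider such a family. The left side of each $H_p$ contains a point of $\tau$,
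and these points form an occurrence of $\pi$. Those with $p\in\pi^\circ$ form a
reduced simple subset $A$ of $\tau$, so $\Phi(A)\leq M^C$ by
Theorem~\ref{thm:product}. Let the points of $\pi^\circ$ in the bag have ranks
$i_1<\cdots<i_t$ in the left-to-right order of $\pi^\circ$, and let
$l_1<\cdots<l_t$ be the positions of the left sides of their rectangles. Then
$$e_j=(l_{j+1}-l_j)-(i_{j+1}-i_j)$$
is the sum of the numbers $n_g$ over the columns $g$ of $A$ between $l_j$ and
$l_{j+1}$. Therefore $e_j\geq0$ and $\prod_{j<t}(e_j+1)\leq M^C$. The number of
sequences with these properties is at most
$$\sum_{e_1,\ldots,e_{t-1}\geq0}\ \frac{M^{2C}}{\prod_j(e_j+1)^2}
\leq2^tM^{2C},$$
since $\sum_{e\geq0}(e+1)^{-2}<2$. They can be listed by a depth-first search in
polynomial time per sequence, because every admissible prefix can be completed by
zeros. As there are at most $M$ choices for $l_1$, we have at most $2^tM^{2C+1}$
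candidates for the left sides.

The same argument applies to the right, lower and upper sides. The other points
of the bag have at most $M^4$ rectangles each. Combining the candidates, and
keeping only the assignments of tight rectangles, gives a list of size at most
$(2^tM^{2C+1})^4M^{12}$. This is $M^{\OO(1)}$, because $N(\pi)\leq N(\tau)$ and
so $t=\OO(\log M)$.

By transitivity, being arranged as $\pi$ only has to be checked on the edges of
$G(\pi)$. Allocate each of these conditions, and each factor $w_p$, to one bag
containing the points concerned. Root the decomposition and process it from the
leaves. The \emph{total} of a listed assignment is $0$ if it violates a condition
allocated to its bag. Otherwise it is the product of the allocated factors and,
for each child bag, of the sum of the totals of the listed assignments that agree
with it on their common points. The sum of the totals at the root counts once,
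with its weight, each family arranged as $\pi$ whose restrictions are all listed.
By construction these are all the families in the sum. The integers involved have
$M^{\OO(1)}$ bits.
\end{proof}

We now place Lemma~\ref{lem:sum} inside the dynamic programming over rectangles
introduced in \cite{BBL98} for separable patterns.

\begin{theo}\label{thm:count}
There is an algorithm which, given permutations $\beta$ and $\sigma$ with
$|\beta|\leq|\sigma|=n$, counts the occurrences of $\beta$ in $\sigma$ in time
$(n+N(\sigma))^{\OO(1)}$.
\end{theo}

\begin{proof}
Compute decomposition trees of $\beta$ and $\sigma$. We start with an
observation. Let $\gamma=\pi[\gamma_p:p\in\pi]$ with $\pi$ simple, let
$O=\bigcup_pO_p$ be an occurrence of $\gamma$ in $\sigma$, and let $I$ be the
lowest node of the tree of $\sigma$ that contains $O$. By
Theorem~\ref{thm:subst}, each child of $I$ meets at most one of the blocks $O_p$.
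So the label $\tau$ of $I$ contains $\pi$, and in particular $\tau$ is simple.

It follows that every simple pattern of $\sigma$ is a pattern of a label. By
Theorem~\ref{thm:chain}, we obtain them all by starting from the simple labels
and repeatedly deleting one or two points, keeping only the simple permutations
not met before. This computes the list of simple patterns of $\sigma$, and the
number $N=N(\sigma)$, in time $(n+N)^{\OO(1)}$.

For each node $\gamma$ of the tree of $\beta$, from the leaves upwards, and each
rectangle $R$ of $\sigma$, we compute the number $c(\gamma,R)$ of occurrences of
$\gamma$ inside $R$. This number is less than $2^n$. For a leaf it is the number
of points in $R$. Once $c(\gamma,\cdot)$ is known, inclusion--exclusion on the
four sides gives the number of occurrences with any prescribed bounding box. If
$\gamma$ is labelled $12$ or $21$, we therefore obtain $c(\gamma,R)$ by summing
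over the suitably placed pairs of bounding boxes for its two children.

Suppose now that $\gamma=\pi[\gamma_p:p\in\pi]$ with $\pi$ simple. We treat
separately each node $I$ of the tree of $\sigma$ whose label $\tau$ contains
$\pi$. This condition is checked by listing the simple patterns of $\tau$ as
above. Identify the children of $I$ with the points of $\tau$. The \emph{hull} of
a non-empty subset of $I$ is the bounding box, in $\tau$, of the children that it
meets. For a rectangle $H$ of $\tau$, the union of the children lying in $H$ is
the set of points in a rectangle $\widehat H$ of $\sigma$. So
$c(\gamma_p,R\cap\widehat H)$ counts the occurrences of $\gamma_p$ in $R\cap I$
whose hull is contained in $H$. Inclusion--exclusion gives the number $w_p(H)$ of
those whose hull is exactly $H$.

By the observation, if $I$ is the lowest node containing an occurrence
$\bigcup_pO_p$ of $\gamma$, then the hulls of the $O_p$ are arranged as $\pi$.
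Conversely, occurrences of the $\gamma_p$ in $I$ whose hulls are arranged as
$\pi$ form an occurrence of $\gamma$ whose lowest node is $I$. The contribution
of $I$ to $c(\gamma,R)$ is thus the sum of Lemma~\ref{lem:sum}, which we compute
with $M=nN$. There are $n^{\OO(1)}$ triples $(\gamma,R,I)$, and the answer is
$c(\beta,\{1,\ldots,n\}^2)$.
\end{proof}

\begin{rem}
If a class has $s_j$ simple permutations of length $j$, then patterns can be
counted in its members of length $n$ in time $(n+s_4+\cdots+s_n)^{\OO(1)}$, by an
algorithm that does not depend on the class. Also, if the longest simple pattern
of $\sigma$ has length $d$, then $N(\sigma)\leq n2^d$, and the running time is
$2^{\OO(d)}n^{\OO(1)}$.
\end{rem}

We return to the simple permutations of a class. Algorithm~\ref{alg:list}
generates candidates length by length, as in \cite{BHV08,PR12}. The order of its
two tests is essential: the first one guarantees that the second one is fast.

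\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a finite set $B$ of permutations}
\Output{the simple permutations of $Av(B)$, by increasing length}
\BlankLine
$S_3\leftarrow\varnothing$; $S_4\leftarrow\{2413,3142\}\cap Av(B)$; output $S_4$;
$\ell\leftarrow5$\;
\While{$S_{\ell-1}\cup S_{\ell-2}\neq\varnothing$}{
$S_\ell\leftarrow\varnothing$\;
\ForEach{simple $\sigma$ obtained by inserting one point in an element of
$S_{\ell-1}$ or two points in an element of $S_{\ell-2}$}{
\If{every simple permutation obtained by deleting one or two points of $\sigma$
belongs to $S_{\ell-1}\cup S_{\ell-2}$}{
\If{$\sigma$ avoids every $\beta\in B$ (tested by Theorem~\ref{thm:count})}{
$S_\ell\leftarrow S_\ell\cup\{\sigma\}$\;}}}
output $S_\ell$; $\ell\leftarrow\ell+1$\;}
\caption{Listing the simple permutations of a class}\label{alg:list}
\end{algorithm}
\medskip

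\begin{theo}\label{thm:list}
For every finite set $B$, Algorithm~\ref{alg:list} lists the simple permutations
of $Av(B)$. For every $k\geq1$, within time $(\|B\|+k)^{\OO(1)}$ it either
outputs $k$ permutations or stops. In particular, if $Av(B)$ has a finite number
$S$ of simple permutations, the algorithm lists them and stops in time
$(\|B\|+S)^{\OO(1)}$.
\end{theo}

\begin{proof}
By Theorem~\ref{thm:chain}, a simple permutation of length $\ell\geq5$ has a
simple pattern of length $\ell-1$ or $\ell-2$. Since $Av(B)$ is closed under
taking patterns, induction shows that $S_\ell$ is the set of its simple
permutations of length $\ell$, and that none remains when the algorithm stops.

Suppose that $k'$ permutations have been output before the round for length
$\ell$. Then $\ell\leq2k'+4$, and there are $\OO(k'\ell^4)$ candidates. The first
test takes polynomial time. Let $\sigma$ pass it. By Theorem~\ref{thm:chain},
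every proper simple pattern of $\sigma$ is contained in a simple permutation
obtained by deleting one or two points of $\sigma$. It therefore belongs to
$Av(B)$ and has already been output. Thus $N(\sigma)\leq k'+1$. Elements of $B$
longer than $\sigma$ need no test, and Theorem~\ref{thm:count} handles the
others. So the round takes time $(\|B\|+k')^{\OO(1)}$. Only $\OO(k)$ rounds start
with $k'<k$, which gives the result.
\end{proof}

The open problem of \cite{BBPR10} goes on to ask for the generating function of
the class. It can be computed from $B$ and the output of
Algorithm~\ref{alg:list} by the method of \cite{BBPPR17}. For general classes,
however, the enumeration is hard even when there is nothing to list.

\begin{theo}\label{thm:hard}
Given a finite set $B$ and an integer $n$ in unary, computing the number of
permutations of length $n$ in $Av(B)$ is \#P-hard, even if $Av(B)$ contains no
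simple permutation.
\end{theo}

\begin{proof}
The permutations of $Av(213,312)$ increase and then decrease. None is simple,
since $2413$ contains $213$ and $3142$ contains $312$. Read the points of such a
permutation downwards, omitting the maximum, and write $0$ or $1$ according as
the point is to the left or to the right of the maximum. This is a bijection with
binary words, under which patterns correspond to subsequences.

Given a graph on $\{1,\ldots,m\}$, let $B$ consist of $213$, $312$ and the
permutations encoded by
$$1^m,\qquad1^{i-1}00\,1^{m-i}\ \ (1\leq i\leq m),\qquad
1^{i-1}0\,1^{j-i}0\,1^{m-j}\ \ (\{i,j\}\text{ an edge},\ i<j).$$
All words with at most $m-2$ ones are allowed, and no word with at least $m$ ones
is allowed. In a word with exactly $m-1$ ones, the ones delimit $m$ slots. The
word is allowed if and only if each slot has at most one zero and the occupied
slots form an independent set. Hence the number of permutations of length $m+k$
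in $Av(B)$ is $\sum_{j\leq m-2}\binom{m+k-1}{j}$ plus the number of independent
sets of size $k$. Counting independent sets is \#P-hard \cite{PB83}.
\end{proof}

\paragraph*{Open problems}
The constant $C$ given by our proof is very large, and we do not claim that the
algorithms are practical. What is the best exponent in
Theorem~\ref{thm:product}? Algorithm~\ref{alg:list} also stores all that it has
output, and we do not know whether its memory can be made polynomial in $\|B\|$
and in the length of the longest simple permutation. Finally, our time bound
depends on the number of simple permutations. It does not address the separate
conjecture of \cite{BBPR10} that finiteness can be decided in time polynomial in
$\|B\|$ alone.

\begin{thebibliography}{99}

\bibitem{AR08}
S.~Ahal and Y.~Rabinovich.
\newblock On complexity of the subpattern problem.
\newblock {\em SIAM J. Discrete Math.}, 22(2):629--649, 2008.

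\bibitem{AAAH01}
M.~H. Albert, R.~E.~L. Aldred, M.~D. Atkinson, and D.~A. Holton.
\newblock Algorithms for pattern involvement in permutations.
\newblock In {\em ISAAC 2001}, LNCS 2223, pages 355--366, 2001.

\bibitem{AA05}
M.~H. Albert and M.~D. Atkinson.
\newblock Simple permutations and pattern restricted permutations.
\newblock {\em Discrete Math.}, 300:1--15, 2005.

\bibitem{BBPPR17}
F.~Bassino, M.~Bouvel, A.~Pierrot, C.~Pivoteau, and D.~Rossin.
\newblock An algorithm computing combinatorial specifications of permutation
classes.
\newblock {\em Discrete Appl. Math.}, 224:16--44, 2017.

\bibitem{BBPR10}
F.~Bassino, M.~Bouvel, A.~Pierrot, and D.~Rossin.
\newblock Deciding the finiteness of the number of simple permutations contained
in a wreath-closed class is polynomial.
\newblock arXiv:1002.3866, 2010.

\bibitem{BBPR15}
F.~Bassino, M.~Bouvel, A.~Pierrot, and D.~Rossin.
\newblock An algorithm for deciding the finiteness of the number of simple
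permutations in permutation classes.
\newblock {\em Adv. in Appl. Math.}, 64:124--200, 2015.

\bibitem{BKM21}
B.~A. Berendsohn, L.~Kozma, and D.~Marx.
\newblock Finding and counting permutations via CSPs.
\newblock {\em Algorithmica}, 83(8):2552--2577, 2021.

\bibitem{BE26}
M.~Bodirsky and M.~Elsheikh.
\newblock Enumeration complexity of permutation classes.
\newblock arXiv:2610.37940, 2026.

\bibitem{BBL98}
P.~Bose, J.~F. Buss, and A.~Lubiw.
\newblock Pattern matching for permutations.
\newblock {\em Inform. Process. Lett.}, 65(5):277--283, 1998.

\bibitem{BR06}
M.~Bouvel and D.~Rossin.
\newblock The longest common pattern problem for two permutations.
\newblock {\em Pure Math. Appl.}, 17:55--69, 2006.

\bibitem{BHV08}
R.~Brignall, S.~Huczynska, and V.~Vatter.
\newblock Simple permutations and algebraic generating functions.
\newblock {\em J. Combin. Theory Ser. A}, 115(3):423--441, 2008.

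\bibitem{BRV08}
R.~Brignall, N.~Ru\v{s}kuc, and V.~Vatter.
\newblock Simple permutations: decidability and unavoidable substructures.
\newblock {\em Theoret. Comput. Sci.}, 391:150--163, 2008.

\bibitem{ER90}
A.~Ehrenfeucht and G.~Rozenberg.
\newblock Primitivity is hereditary for 2-structures.
\newblock {\em Theoret. Comput. Sci.}, 70(3):343--358, 1990.

\bibitem{Fox13}
J.~Fox.
\newblock Stanley--Wilf limits are typically exponential.
\newblock arXiv:1310.8378, 2013.

\bibitem{GM14}
S.~Guillemot and D.~Marx.
\newblock Finding small patterns in permutations in linear time.
\newblock In {\em SODA 2014}, pages 82--101, 2014.

\bibitem{PR12}
A.~Pierrot and D.~Rossin.
\newblock Simple permutations poset.
\newblock arXiv:1201.3119, 2012.

\bibitem{PB83}
J.~S. Provan and M.~O. Ball.
\newblock The complexity of counting cuts and of computing the probability that
a graph is connected.
\newblock {\em SIAM J. Comput.}, 12(4):777--788, 1983.

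\bibitem{ST93}
J.~H. Schmerl and W.~T. Trotter.
\newblock Critically indecomposable partially ordered sets, graphs, tournaments
and other binary relational structures.
\newblock {\em Discrete Math.}, 113:191--205, 1993.

\end{thebibliography}
\end{document}
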